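\documentclass[10pt,a4paper,nofootinbib]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{p}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\def\roo{\rho_{AB}}
\def\mc{\mathcal}
\def\E{\mathbb{E}}
\def\Hmin{H_{\mathrm{min}}^{\epsilon}}
\def\Hmax{H_{\mathrm{max}}^{\epsilon}}

\begin{document}

\title{Min- and Max-Entropy to Third Order in Finite and Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smooth conditional min- and max-entropy of $n$ copies of a bipartite quantum state up to an error that stays bounded as $n$ grows. Both systems may be infinite-dimensional, subject to a third-moment condition. For the min-entropy the terms of order $n$ and $\sqrt n$ are followed by $0$, $\frac12\log n$ or $\log n$, and two commutators decide which case occurs. For the smooth max-relative entropy the corresponding term is $-\frac12\log n$ if the two states do not commute, and is absent if they do. Earlier expansions left an undetermined term of order $\log n$, even in finite dimensions. We also give a necessary and sufficient condition for an arbitrary state on separable Hilbert spaces to have the quantum asymptotic equipartition property. Finite entropy of the conditioned system is sufficient, which answers a question of Furrer, {\AA}berg and Renner, while some states fail to have the property.
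\end{abstract}

\maketitle

\section{Introduction}

The smooth min- and max-entropies quantify the resources that are consumed or produced in a single run of an information-theoretic task \cite{Renner,KRS}. Their link to von Neumann entropy is the quantum asymptotic equipartition property (AEP): for independent and identically distributed (iid) finite-dimensional states, the smooth entropies per copy converge to the conditional von Neumann entropy \cite{Renner,TCR09,Thesis}. In order to use this link one needs to know for which states it holds, and how large the corrections are for a finite number $n$ of copies.

Furrer, {\AA}berg and Renner \cite{FAR} took up the first question for separable Hilbert spaces. They showed that the unsmoothed entropies of a system $A$ conditioned on a system $B$ are limits of finite-dimensional ones. From this they obtained one-sided asymptotic bounds when $A$ has finite entropy, and the AEP, for vanishing smoothing parameter, when $A$ has finite dimension. They asked whether these conditions can be relaxed, and pointed out that this calls for a more general conditional entropy. Recently, Yamasaki \cite{Yamasaki} has shown that finite entropy of $A$ suffices to achieve the usual rates for decoupling and state merging.

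Regarding the second question, Tomamichel and Hayashi \cite{TH} found the correction of order $\sqrt n$ in finite dimensions, as did Li \cite{Li} for hypothesis testing. The expansion of the smooth max-relative entropy has been extended to separable Hilbert spaces \cite{KKGW} and to von Neumann algebras \cite{FGR}. In all of these the remainder is $O(\log n)$. For finite-dimensional hypothesis testing the remainder is now known to be $\frac12\log n+O(1)$, by the converse of Cheng and Liu \cite{ChengLiu} and the achievability result of Grootveld and Wilde \cite{GW}. This does not settle the matter for smooth entropies, because the conversion between the two \cite{ABJT} itself costs $\log n$. It only places the coefficient for the smooth max-relative entropy in the interval $[-\frac12,\frac12]$. Conditional entropies involve, in addition, an optimization over states of $B$. Third-order terms of smooth R\'enyi entropies are known for classical sources without side information, with a different smoothing \cite{SakaiTan}.

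Here we answer both questions. Our main result, Proposition~\ref{p:main}, gives the smooth min- and max-entropy of iid states up to $O(1)$. To our knowledge it is new already for two qubits. In contrast to hypothesis testing, the coefficient of $\log n$ is not universal. It depends on whether the state commutes with its marginal, and on whether the complementary state does. (The distinction between singular and non-singular channels in classical coding \cite{AltugWagner} is of a similar kind.) The proof works directly in separable Hilbert spaces. We furthermore identify exactly those states that have the AEP.

Several of our tools are inherited. The random variable on which all statements are based comes from the distributions of Nussbaum and Szko{\l}a \cite{NS}. Comparing one-shot entropies with its quantiles, and grouping eigenvalues into geometric bins, goes back to \cite{TH,Li}. Summing over windows of probability $O(n^{-1/2})$ is the standard classical route to logarithmic terms \cite{PPV}. The new ingredient is an estimate showing that the spectral subspaces of non-commuting iid operators are nearly orthogonal (Lemma~\ref{l:overlap}). It leads to a smoothing procedure whose optimality follows by applying it to the purifying system as well.

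Section~\ref{sec:main} contains the definitions and Proposition~\ref{p:main}, which is proved in Appendix~\ref{app:proof} with the help of the lemmas in Appendix~\ref{app:lemmas}. In Section~\ref{sec:properties} we derive one-shot bounds for arbitrary states, extend the approximation result of \cite{FAR} to smooth entropies, and show that our moment conditions can be verified on system $A$ alone. Section~\ref{sec:AEP} treats the AEP, and Section~\ref{sec:concl} lists some open problems.

\section{\label{sec:main}Smooth Min- and Max-Entropy}

\subsection{Definition of the entropies and of the conditional information}

All Hilbert spaces are separable, $\mc S(H)$ is the set of density operators on $H$, logarithms are binary, and $0<\epsilon<1$. The logarithm of a positive operator is taken to be zero on its kernel. For a positive trace class operator $\tilde\rho_{AB}$ and $\sigma_B\in\mc S(H_B)$ let
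\begin{equation}
\Lambda(\tilde\rho_{AB}|\sigma_B):=\inf\{t\geq0\ |\ t\id_A\otimes\sigma_B\geq\tilde\rho_{AB}\},\qquad
\Lambda(\tilde\rho_{AB}|B):=\inf_{\sigma_B\in\mc S(H_B)}\Lambda(\tilde\rho_{AB}|\sigma_B).
\end{equation}
Given $\roo\in\mc S(H_A\otimes H_B)$, we fix a purification $\psi\in H_A\otimes H_B\otimes H_C$, with $H_C$ so large that $\rho_C$ has an infinite-dimensional kernel. For any vector $\phi$ in this space we write $\phi_{AB}:=\tr_C|\phi\rangle\langle\phi|$, and similarly for other marginals. By Uhlmann's theorem \cite{Uhlmann}, the subnormalized states within purified distance $\epsilon$ of $\roo$ form the set
\begin{equation}\label{eq:ball}
\mc B^\epsilon(\roo)=\{\phi_{AB}\ |\ \Vert\phi\Vert\leq1,\ |\langle\psi|\phi\rangle|^2\geq1-\epsilon^2\}.
\end{equation}

\begin{de}
The smooth min-entropies of $\roo$ conditioned on $\sigma_B$ and on $B$ are
\begin{equation}
\Hmin(\roo|\sigma_B):=-\log\inf_{\tilde\rho\in\mc B^\epsilon(\roo)}\Lambda(\tilde\rho|\sigma_B),\qquad
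\Hmin(\roo|B):=-\log\inf_{\tilde\rho\in\mc B^\epsilon(\roo)}\Lambda(\tilde\rho|B).
\end{equation}
The smooth max-entropy is $\Hmax(\roo|B):=-\Hmin(\rho_{AC}|C)$.
\end{de}

By the duality relation of \cite{TCR10} and \cite[Section~V]{FAR}, the entropies conditioned on $B$ are those studied in \cite{FAR}. They are invariant under local isometries. If $A$ is trivial, then $-\Hmin(\rho|\sigma)$ is the smooth max-relative entropy $D_{\mathrm{max}}^\epsilon(\rho\Vert\sigma)$.

\begin{de}
Let the support of $\sigma_B\in\mc S(H_B)$ contain that of $\rho_B$. Measure the commuting observables $\sigma_B$ and $\rho_C$ in the state $\psi$, and let $s>0$ and $r>0$ be the outcomes. The conditional information relative to $\sigma_B$ is the random variable
\begin{equation}
X_\sigma:=\log s-\log r .
\end{equation}
For $\sigma_B=\rho_B$ we simply write $X$.
\end{de}

Let $\Pi(r)$, $\Pi^C(r)$ and $P(s)$ be the eigenprojectors of $\roo$, $\rho_C$ and $\sigma_B$. Since $\Pi^C(r)\psi=\Pi(r)\psi$, the pair $(s,r)$ has probability $r\tr[\Pi(r)(\id_A\otimes P(s))]$. Thus $-X_\sigma$ is the log-likelihood ratio of the Nussbaum--Szko{\l}a distributions of $\roo$ and $\id_A\otimes\sigma_B$. In finite dimensions the mean and variance of $X$ are the conditional von Neumann entropy and the conditional information variance \cite{TH}. Two facts are immediate from the definition. The conditional information of $n$ copies is distributed as a sum $S_n$ of $n$ independent copies of $X_\sigma$, and exchanging $B$ with $C$ turns $X$ into $-X$.

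\subsection{Third-order expansions of min- and max-entropies}

Let $\alpha(\roo|\sigma_B):=0$ if $\roo$ commutes with $\id_A\otimes\sigma_B$, and $\alpha(\roo|\sigma_B):=1$ otherwise. We set
\begin{equation}\label{eq:kappa}
\alpha_B:=\alpha(\roo|\rho_B),\qquad\alpha_C:=\alpha(\rho_{AC}|\rho_C),\qquad
\kappa:=\frac{1+\alpha_B-\alpha_C}{2}\in\{0,\tfrac12,1\}.
\end{equation}
Exchanging $B$ with $C$ turns $\kappa$ into $1-\kappa$. We denote the standard normal distribution function by $\Phi$.

\begin{p}\label{p:main}
Let $\roo\in\mc S(H_A\otimes H_B)$ and $0<\epsilon<1$.\newline
i) Let the support of $\sigma_B\in\mc S(H_B)$ contain that of $\rho_B$. If $\E|X_\sigma|^3<\infty$ and $X_\sigma$ has variance $V_\sigma>0$, then
\begin{equation}\label{eq:fixed}
\Hmin(\roo^{\otimes n}|\sigma_B^{\otimes n})=n\,\E X_\sigma+\sqrt{nV_\sigma}\,\Phi^{-1}(\epsilon^2)+\tfrac12\alpha(\roo|\sigma_B)\log n+O(1).
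\end{equation}
ii) If $\E|X|^3<\infty$ and $X$ has variance $V>0$, then
\begin{align}
\Hmin(\roo^{\otimes n}|B^n)&=n\,\E X+\sqrt{nV}\,\Phi^{-1}(\epsilon^2)+\kappa\log n+O(1),\label{eq:min}\\
\Hmax(\roo^{\otimes n}|B^n)&=n\,\E X-\sqrt{nV}\,\Phi^{-1}(\epsilon^2)-(1-\kappa)\log n+O(1).\label{eq:max}
\end{align}
The remainders are bounded as $n\to\infty$ by constants that depend on the states and on $\epsilon$.
\end{p}

The proof occupies Appendix~\ref{app:proof}. The moment condition in ii) holds whenever $\tr\rho_A|\log\rho_A|^3<\infty$, and $\E X$ is then the conditional von Neumann entropy (Lemma~\ref{l:moments}). If $V=0$, both entropies equal $n\,\E X+O(1)$ by Proposition~\ref{p:oneshot} below. In particular, every state with finite-dimensional $A$ and arbitrary $B$ is covered.

The value of $\alpha_C$ can be read off from $\roo$. For any two vectors we have
\begin{equation}\label{eq:orth}
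\big\Vert\tr_B|\phi\rangle\langle\chi|\,\big\Vert_2^2=\tr(\phi_B\chi_B),
\end{equation}
where $\Vert\cdot\Vert_2$ is the Hilbert--Schmidt norm. Applied to the vectors $\Pi^C(r)\psi$, this shows that $\alpha_C=0$ if and only if the operators $\tr_A\Pi(r)$, $r>0$, have mutually orthogonal supports. All four cases in Eq.~(\ref{eq:kappa}) occur among states with $V>0$:
\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}l}
$\alpha_B$&$\alpha_C$&$\kappa$&example\\ \hline
0&1&0&classical states with some $p(\cdot|b)$ not uniform on its support\\
0&0&$1/2$&a uniform bit $A$, of which $B$ is a copy sent through an erasure channel\\
1&1&$1/2$&states of full rank that do not commute with $\id_A\otimes\rho_B$\\
1&0&1&pure states with unequal non-zero Schmidt coefficients
\end{tabular}
\end{center}
A comparison of Eqs.~(\ref{eq:fixed}) and (\ref{eq:min}) shows what the optimization over states of $B^n$ gains over the choice $\rho_B^{\otimes n}$. The gain is $\frac12\log n+O(1)$ if $\alpha_C=0$, and is bounded otherwise.

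For trivial $A$, with $D$ and $V$ the relative entropy of $\rho$ and $\sigma$ and its variance, part i) reads
\begin{equation}\label{eq:Dmax}
D^\epsilon_{\mathrm{max}}(\rho^{\otimes n}\Vert\sigma^{\otimes n})=nD-\sqrt{nV}\,\Phi^{-1}(\epsilon^2)+O(1)-
\begin{cases}0&\text{if }\rho\sigma=\sigma\rho,\\ \frac12\log n&\text{if }\rho\sigma\neq\sigma\rho.\end{cases}
\end{equation}
For non-commuting states in finite dimensions, the lower bound in Eq.~(\ref{eq:Dmax}) can also be deduced from \cite{GW,ABJT}. The upper bound improves by $\log n$ on what those results give.

\section{\label{sec:properties}Properties of Smooth Min- and Max-Entropy}

\subsection{One-shot bounds and finite-dimensional approximations}

The smooth min-entropy is always close to the $\epsilon^2$-quantile of $X$. Bounds of this type can be obtained by way of hypothesis testing \cite{TH,Li,ABJT}. The direct argument below includes the optimization over $\sigma_B$ and needs no assumption on the state.

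\begin{p}\label{p:oneshot}
For every $\roo\in\mc S(H_A\otimes H_B)$, $\lambda\in\mathbb R$ and $\delta>0$,
\begin{align}
\Pr[X<\lambda]\leq\epsilon^2\quad&\Longrightarrow\quad\Hmin(\roo|B)\geq\lambda+\log(1-\epsilon^2),\label{eq:oneshotlower}\\
\Pr[X\leq\lambda]\geq\epsilon^2+\delta\quad&\Longrightarrow\quad\Hmin(\roo|B)\leq\lambda+\log(4/\delta^2).\label{eq:oneshotupper}
\end{align}
\end{p}

\begin{proof}
We regard $X$ as the operator $\log\rho_B-\log\rho_C$, and put $\gamma(x):=\min\{1,2^{x}\}$ and $\phi:=\gamma(X-\lambda)\psi$. We first show that
\begin{equation}\label{eq:filter}
\phi_{AB}\leq2^{-\lambda}\id_A\otimes\rho_B.
\end{equation}
For a finite set $R$ of positive eigenvalues of $\rho_C$ let $\xi:=\sum_{r\in R}r^{-1/2}\rho_B^{1/2}\Pi^C(r)\psi$. Then
\begin{equation*}
\xi_{AB}=\rho_B^{1/2}\sum_{r\in R}\Pi(r)\,\rho_B^{1/2}\leq\id_A\otimes\rho_B .
\end{equation*}
The same bound holds for $e^{itX}\xi$, since $e^{itX}$ is the product of a unitary on $C$ and a unitary on $B$ that commutes with $\rho_B$. Now $\gamma(x)=2^{x/2}2^{-|x|/2}$, and $2^{-|x|/2}=\int e^{itx}\mu(dt)$ for a Cauchy probability measure $\mu$. Hence
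\begin{equation*}
\sum_{r\in R}\Pi^C(r)\phi=2^{-\lambda/2}\int e^{-it\lambda}e^{itX}\xi\,\mu(dt).
\end{equation*}
The vectors whose $AB$ marginal is at most $\id_A\otimes\rho_B$ form a closed convex set (Lemma~\ref{l:sum}). Letting $R$ increase, we obtain Eq.~(\ref{eq:filter}).

If $\Pr[X<\lambda]\leq\epsilon^2$, then $\langle\psi|\phi\rangle\geq\Vert\phi\Vert^2\geq\Pr[X\geq\lambda]\geq1-\epsilon^2$, because $\gamma\geq\gamma^2$. Thus $\phi/\Vert\phi\Vert$ is admissible in Eq.~(\ref{eq:ball}), and (\ref{eq:oneshotlower}) follows from Eq.~(\ref{eq:filter}).

Next let $\chi:=\gamma(\lambda-X)\psi$. With $B$ and $C$ exchanged, Eq.~(\ref{eq:filter}) gives $\Lambda(\chi_{AC}|C)\leq2^\lambda$. Since $\Vert\psi-\chi\Vert^2\leq\Pr[X>\lambda]$, Lemma~\ref{l:dual} yields (\ref{eq:oneshotupper}).
\end{proof}

The unsmoothed entropies can be infinite and are discontinuous, but they converge along finite-dimensional truncations of the state \cite[Proposition~1]{FAR}. The smooth entropies converge along every approximating sequence.

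\begin{cor}
The functions $\Hmin(\,\cdot\,|B)$ and $\Hmax(\,\cdot\,|B)$ are finite and trace norm continuous on $\mc S(H_A\otimes H_B)$. In particular, they are the limits of their values on the normalized projected states of \cite{FAR}.
\end{cor}

\begin{proof}
Finiteness follows from Proposition~\ref{p:oneshot}, as $X$ is real-valued. For $f=\sqrt{1-\epsilon^2}$ we have
\begin{equation*}
2^{-\frac12\Hmin(\roo|B)}=\inf\{\Lambda(\phi_{AB}|B)^{1/2}\ |\ \Vert\phi\Vert\leq1,\ \mathrm{Re}\langle\psi|\phi\rangle\geq f\}.
\end{equation*}
By Lemma~\ref{l:sum} this is a convex, and therefore continuous, function of $f\in(0,1)$. If $\rho'$ is within a small purified distance $\delta$ of $\rho$, the triangle inequality gives $H^{\epsilon-\delta}_{\mathrm{min}}(\rho|B)\leq\Hmin(\rho'|B)\leq H^{\epsilon+\delta}_{\mathrm{min}}(\rho|B)$. Trace norm convergence implies convergence in purified distance, so the min-entropy is continuous. The same then holds for the max-entropy, since convergent states have convergent purifications.
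\end{proof}

\subsection{Moments of the conditional information}

For $H(\rho_A)<\infty$ the conditional von Neumann entropy is $H(\roo|B):=H(\rho_A)-H(\roo\Vert\rho_A\otimes\rho_B)$, where the last term is the relative entropy \cite{Kuznetsova}. This is also the definition used in \cite{FAR}.

\begin{lem}\label{l:moments}
If $q\geq1$ and $\tr\rho_A|\log\rho_A|^q<\infty$, then $\E|X|^q<\infty$ and $\E X=H(\roo|B)$.
\end{lem}

\begin{proof}
Measure $\rho_A$ together with $\rho_B$ and $\rho_C$. Call the outcome $a$ and its eigenprojector $P^A(a)$, and let $W:=-\log a$. Then $\E W^q=\tr\rho_A|\log\rho_A|^q$. The triple $(a,s,r)$ has probability $r\tr[\Pi(r)(P^A(a)\otimes P(s))]$, so that
\begin{equation*}
\E\,2^{X-W}=\sum_{a,s,r>0}as\tr[\Pi(r)(P^A(a)\otimes P(s))]\leq\tr(\rho_A\otimes\rho_B)=1.
\end{equation*}
Exchanging $B$ with $C$ gives $\E\,2^{-X-W}\leq1$, and hence $\E\,2^{|X|-W}\leq2$. The positive part of $|X|-W$ therefore has moments of all orders, and $\E|X|^q<\infty$. Finally, $\E W=H(\rho_A)$, while
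\begin{equation*}
\E(W-X)=\sum_{a,s,r>0}r\tr[\Pi(r)(P^A(a)\otimes P(s))]\log\frac r{as}
\end{equation*}
is the spectral expression for $H(\roo\Vert\rho_A\otimes\rho_B)$.
\end{proof}

\section{\label{sec:AEP}A Quantum Asymptotic Equipartition Property for Arbitrary States}

We now drop all moment conditions. Let $S_n$ be the sum of $n$ independent copies of $X$. Limit theorems for $S_n$ carry over to the smooth entropies as follows.

\begin{lem}\label{l:transfer}
Let $b_n\to\infty$, and let $(S_n-a_n)/b_n$ converge in law to a variable with distribution function $F$. If $F(x-\eta)<\epsilon^2<F(x+\eta)$ for all $\eta>0$, then $\Hmin(\roo^{\otimes n}|B^n)=a_n+b_nx+o(b_n)$.
\end{lem}

\begin{proof}
Choose $\eta$ such that $F$ is continuous at $x\pm\eta$. For large $n$, the premise of (\ref{eq:oneshotlower}) holds for $\roo^{\otimes n}$ with $\lambda=a_n+b_n(x-\eta)$. That of (\ref{eq:oneshotupper}) holds with $\lambda=a_n+b_n(x+\eta)$ and a $\delta$ independent of $n$. Such $\eta$ can be taken arbitrarily small.
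\end{proof}

\begin{p}\label{p:AEP}
For any $\roo\in\mc S(H_A\otimes H_B)$ and $h\in\mathbb R$ the following are equivalent.\newline
i) For every $0<\epsilon<1$,
\begin{equation}\label{eq:AEP}
\lim_{n\to\infty}\frac1n\Hmin(\roo^{\otimes n}|B^n)=\lim_{n\to\infty}\frac1n\Hmax(\roo^{\otimes n}|B^n)=h.
\end{equation}
ii) $\displaystyle\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac1n\Hmin(\roo^{\otimes n}|B^n)\geq h\geq\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\Hmax(\roo^{\otimes n}|B^n)$.\newline
iii) $n\Pr[|X|>n]\to0$ and $\E[X\,\mathbf 1_{\{|X|\leq n\}}]\to h$ as $n\to\infty$.
\end{p}

\begin{proof}
By the weak law of large numbers of Kolmogorov and Feller \cite[Section~VII.7]{Feller}, condition iii) holds if and only if $S_n/n\to h$ in probability. In that case Lemma~\ref{l:transfer}, applied to $\roo$ and to $\rho_{AC}$, gives i). Clearly i) implies ii).

Assume ii). Since $\Hmin$ is non-decreasing in $\epsilon$, we have $\liminf_n\frac1n\Hmin(\roo^{\otimes n}|B^n)\geq h$ for every $\epsilon$. Suppose that for some $\eta>0$ and some $\epsilon$ we had $\Pr[S_n\leq n(h-\eta)]\geq2\epsilon^2$ for infinitely many $n$. For these $n$, (\ref{eq:oneshotupper}) would give $\Hmin(\roo^{\otimes n}|B^n)\leq n(h-\eta)+\log(4/\epsilon^4)$, a contradiction. Hence $\Pr[S_n\leq n(h-\eta)]\to0$. The same argument for $\rho_{AC}$ shows that $\Pr[S_n\geq n(h+\eta)]\to0$, and iii) follows.
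\end{proof}

By Lemma~\ref{l:moments}, we can now remove both the dimension restriction and the limit $\epsilon\to0$ from \cite[Corollary~1]{FAR}.

\begin{cor}
If $H(\rho_A)<\infty$, then Eq.~(\ref{eq:AEP}) holds for all $0<\epsilon<1$ with $h=H(\roo|B)$.
\end{cor}

Condition iii) can serve as a definition of the conditional entropy $h$. By Proposition~\ref{p:AEP}, it is the most general real-valued definition that is compatible with the AEP. It applies to some states with $H(\rho_A)=\infty$. For example, two copies of a classical variable of infinite entropy have $X=0$.

Not every state satisfies iii). Let $H_A=H_B=\bigoplus_{k\in\mathbb Z}\mathbb C^{2^{|k|}}$ and $\roo=\sum_kp_k\omega_k$, where $\omega_k$ is supported on the $k$th summand of both systems. For $k\geq0$ let $\omega_k$ be maximally mixed on $A$ and pure on $B$, and for $k<0$ let it be maximally entangled. Then $X=k$ with probability $p_k$. Take $p_0=0$ and $p_k=3/(\pi k)^2$ otherwise. Since $\E e^{itX}=1-3|t|/\pi+O(t^2)$, the averages $S_n/n$ converge in law to a Cauchy variable of scale $3/\pi$. Lemma~\ref{l:transfer} gives
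\begin{equation}
\lim_{n\to\infty}\frac1n\Hmin(\roo^{\otimes n}|B^n)=-\frac3\pi\cot(\pi\epsilon^2).
\end{equation}
For this state the rate takes every real value as $\epsilon$ varies.

\section{\label{sec:concl}Conclusion and Outlook}

Under a third-moment condition we have found every term of the smooth min- and max-entropy of iid states that grows with the number of copies (Proposition~\ref{p:main}). The terms of order $n$ and $\sqrt n$ depend only on the distribution of the classical variable $X$, as does the validity of the AEP (Proposition~\ref{p:AEP}). The logarithmic term is the first that depends on more than this distribution.

We have not determined the bounded remainder. Our bound on it deteriorates as a non-commuting pair approaches a commuting one, and it would be useful to describe this crossover. The results are also specific to smoothing in purified distance. They do not give the logarithmic terms for trace distance smoothing, for partial smoothing \cite{AR}, or for the measured smooth entropies of \cite{RT}. Lemma~\ref{l:overlap} does not refer to any smoothing, and may be of use in these cases too.

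\appendix

\section{\label{app:lemmas}Technical Lemmas}

\begin{lem}\label{l:sum}
Let $\phi=\sum_m\phi^m$ converge in norm, with $\phi^m_{AB}\leq c_m^2\id_A\otimes\sigma_m$, where $\sigma_m\in\mc S(H_B)$, $c_m\geq0$ and $c:=\sum_mc_m<\infty$. Then $\phi_{AB}\leq c\id_A\otimes\sum_mc_m\sigma_m$, and in particular $\Lambda(\phi_{AB}|B)\leq c^2$. For fixed $\sigma$, the set $\{\phi\ |\ \phi_{AB}\leq\id_A\otimes\sigma\}$ is closed and convex.
\end{lem}

\begin{proof}
For $\eta\in H_A\otimes H_B$, the map $\phi\mapsto\langle\eta|\phi_{AB}|\eta\rangle^{1/2}=\Vert(\langle\eta|\otimes\id_C)\phi\Vert$ is a continuous seminorm. This gives the last claim. Together with the Cauchy--Schwarz inequality it also gives
\begin{equation*}
\langle\eta|\phi_{AB}|\eta\rangle\leq\Big(\sum_mc_m\langle\eta|\id_A\otimes\sigma_m|\eta\rangle^{1/2}\Big)^2\leq c\sum_mc_m\langle\eta|\id_A\otimes\sigma_m|\eta\rangle.\qedhere
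\end{equation*}
\end{proof}

The next lemma is a version for vectors of the known comparison between smooth min- and max-entropy \cite{Thesis}.

\begin{lem}\label{l:dual}
If $\delta>0$ and $\Vert\psi-\chi\Vert^2\leq1-\epsilon^2-\delta$, then $\Hmin(\roo|B)\leq\log\Lambda(\chi_{AC}|C)+\log(4/\delta^2)$.
\end{lem}

\begin{proof}
Every $\phi$ that is admissible in Eq.~(\ref{eq:ball}) satisfies
\begin{equation}\label{eq:gap}
|\langle\chi|\phi\rangle|\geq\sqrt{1-\epsilon^2}-\sqrt{1-\epsilon^2-\delta}\geq\delta/2 .
\end{equation}
It thus suffices to prove $|\langle\chi|\phi\rangle|^2\leq\tr\sigma\,\tr\tau$ for positive trace class operators with $\phi_{AB}\leq\id_A\otimes\sigma$ and $\chi_{AC}\leq\id_A\otimes\tau$. By adding small multiples of faithful states we may assume that their eigenvalues $\sigma_b$ and $\tau_c$ are all positive. Expand $\phi$ and $\chi$ in the corresponding eigenbases and in any orthonormal basis of $H_A$.

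For fixed $c$, the vector $v=(\phi_{abc})_{a,b}$ obeys $|v\rangle\langle v|\leq\id_A\otimes\sigma$, and therefore $\sum_{a,b}|\phi_{abc}|^2/\sigma_b\leq1$. Likewise $\sum_{a,c}|\chi_{abc}|^2/\tau_c\leq1$ for fixed $b$. By the Cauchy--Schwarz inequality,
\begin{equation*}
|\langle\chi|\phi\rangle|^2\leq\sum_{a,b,c}|\phi_{abc}|^2\frac{\tau_c}{\sigma_b}\ \sum_{a,b,c}|\chi_{abc}|^2\frac{\sigma_b}{\tau_c}\leq\tr\tau\,\tr\sigma.\qedhere
\end{equation*}
\end{proof}

Non-commutativity enters through the following estimate. For $t_1=t_2=0$ and $s_1=-s_2$ it reflects the positivity of the Wigner--Yanase skew information \cite{WY}.

\begin{lem}\label{l:contraction}
Assume $\E X_\sigma^2<\infty$ and $\alpha(\roo|\sigma_B)=1$. With $K:=\log\roo$ and $L:=\id_A\otimes\log\sigma_B$, let
\begin{equation}
z(t_1,s_1,t_2,s_2):=\tr\big[\roo^{1/2}e^{it_1K}e^{is_1L}\,\roo^{1/2}e^{it_2K}e^{is_2L}\big].
\end{equation}
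There are $c_0>0$ and $0<\tau\leq1$ such that $|z|\leq1-c_0(s_1^2+s_2^2)$ for all $|s_1|,|s_2|\leq\tau$ and all real $t_1,t_2$.
\end{lem}

\begin{proof}
Let $\{v_k\}$ be an orthonormal eigenbasis of $\roo$ with eigenvalues $r_k\geq0$. Put $w_{kl}(s):=\langle v_k|e^{isL}|v_l\rangle$ and
\begin{equation*}
x_{kl}:=\sqrt{r_k}\,|w_{kl}(s_1)|,\qquad y_{kl}:=\sqrt{r_l}\,|w_{lk}(s_2)|.
\end{equation*}
By unitarity $\sum x_{kl}^2=\sum y_{kl}^2=1$, and thus
\begin{equation}\label{eq:zbound}
|z|\leq\sum_{k,l}x_{kl}y_{kl}=1-\frac12\sum_{k,l}(x_{kl}-y_{kl})^2 .
\end{equation}
If $r_k>0$, then $v_k$ lies in the support of $\id_A\otimes\sigma_B$. It also lies in the domain of $L$, because
\begin{equation*}
r_k\sum_{s>0}\Vert(\id_A\otimes P(s))v_k\Vert^2(\log s-\log r_k)^2\leq\E X_\sigma^2 .
\end{equation*}

There exist $k,l$ with $r_k>0$, $r_l\neq r_k$ and $\beta:=|\langle v_l|Lv_k\rangle|>0$. Otherwise $L$ would map each of the finite-dimensional eigenspaces of $\roo$ with positive eigenvalue into itself. These would then be spanned by eigenvectors of $\id_A\otimes\sigma_B$, and the two operators would commute.

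For this pair, $|w_{lk}(s)|=\beta|s|+o(s)$ as $s\to0$, and the same holds for $|w_{kl}(s)|=|w_{lk}(-s)|$. Hence
\begin{equation*}
\begin{pmatrix}x_{kl}-y_{kl}\\x_{lk}-y_{lk}\end{pmatrix}
=\beta\begin{pmatrix}\sqrt{r_k}&-\sqrt{r_l}\\\sqrt{r_l}&-\sqrt{r_k}\end{pmatrix}\begin{pmatrix}|s_1|\\|s_2|\end{pmatrix}+o(|s_1|+|s_2|).
\end{equation*}
The matrix has determinant $r_l-r_k\neq0$. Keeping only these two terms in the last sum of Eq.~(\ref{eq:zbound}) proves the claim.
\end{proof}

\section{\label{app:proof}Proof of Proposition~\ref{p:main}}

We first split $\psi^{\otimes n}$ into windows in which the conditional information is nearly constant (Section~\ref{sec:disc}). We then bound the overlap of the spectral subspaces that make up a window (Section~\ref{sec:overlap}), and use this bound to construct a smoothed state (Section~\ref{sec:trunc}). The expansions follow in Section~\ref{sec:exp}.

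Throughout, $\sigma_B$ satisfies the hypotheses of part i); for part ii) we take $\sigma_B=\rho_B$. We write $\alpha:=\alpha(\roo|\sigma_B)$, $\rho_n:=\roo^{\otimes n}$, $\sigma_n:=\sigma_B^{\otimes n}$ and $\psi_n:=\psi^{\otimes n}$. Marginals of vectors refer to the $n$-fold systems, and identity factors are omitted. The letter $c$ denotes constants that depend only on $\roo$ and $\sigma_B$ and may change from line to line.

\subsection{\label{sec:disc}Discretization}

For $j\in\mathbb Z$ let $\Pi_j$, $\Pi_j^C$ and $P_j$ be the spectral projectors of $\rho_n$, $\rho_C^{\otimes n}$ and $\sigma_n$ for the interval $(2^{-j-1},2^{-j}]$. The vector $\Pi^C_j\psi_n$ has $AB$ marginal $\rho_n\Pi_j\leq2^{-j}\Pi_j$. The projectors
\begin{equation}
E_m:=\sum_jP_{j-m}\otimes\Pi_j^C,\qquad m\in\mathbb Z,
\end{equation}
are mutually orthogonal, and $\sum_mE_m\psi_n=\psi_n$. They are a coarse-graining of the measurement that defines $S_n$, and the outcome $m$ implies $|S_n-m|<1$.

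The Berry--Esseen theorem \cite[Section~XVI.5]{Feller} states that
\begin{equation}\label{eq:BE}
\Big|\Pr[S_n\leq x]-\Phi\Big(\frac{x-n\,\E X_\sigma}{\sqrt{nV_\sigma}}\Big)\Big|\leq\frac c{\sqrt n}
\end{equation}
for all $x$ and $n$. Consequently, uniformly in $m$,
\begin{equation}\label{eq:pm}
p_m:=\Vert E_m\psi_n\Vert^2=\sum_j\tr(\rho_n\Pi_jP_{j-m})\leq\Pr[|S_n-m|<1]\leq\frac c{\sqrt n}.
\end{equation}

\subsection{\label{sec:overlap}Overlaps}

Let $M_{m,j}:=P_{j-m}\Pi_jP_{j-m}$. These operators have finite rank and satisfy $0\leq M_{m,j}\leq\id$. By Eq.~(\ref{eq:pm}), $\sum_j2^{-j}\tr M_{m,j}\leq2p_m\leq c/\sqrt n$. If $\alpha=0$ they are projectors, and squaring them changes nothing. If $\alpha=1$, squaring gains a second factor $n^{-1/2}$.

\begin{lem}\label{l:overlap}
If $\alpha=1$, then $\sum_j2^{-j}\tr M_{m,j}^2\leq c/n$ for all $m$ and $n$.
\end{lem}

\begin{proof}
Take $K$, $L$, $z$, $c_0$ and $\tau$ from Lemma~\ref{l:contraction}, and define the Fej\'er pair
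\begin{equation*}
g(t):=\frac2\tau\max\Big\{0,1-\frac{|t|}\tau\Big\},\qquad f(x):=\int g(t)e^{itx}dt=2\Big(\frac{\sin(\tau x/2)}{\tau x/2}\Big)^2 .
\end{equation*}
Then $f\geq0$, and $f\geq2\cos1>1$ on $[-1,1]$. Let $K_n$ and $L_n$ be the generators of $(e^{itK})^{\otimes n}$ and $(e^{isL})^{\otimes n}$. They agree with $\log\rho_n$ and $\log\sigma_n$ on the respective supports. For $x\in\mathbb R$ define
\begin{equation*}
Y_x:=\rho_n^{1/2}f(K_n+x),\qquad Z_x:=f(L_n+x-m),\qquad I(x):=\tr(Y_xZ_xY_xZ_x).
\end{equation*}
Here $Y_x$ is positive and Hilbert--Schmidt, and $Z_x$ is positive and bounded. For $x\in[j,j+1]$ we have $Y_x\geq2^{-(j+1)/2}\Pi_j$ and $Z_x\geq P_{j-m}$.

On positive operators, $\tr(YZYZ)$ is non-decreasing in $Y$ and in $Z$. Indeed, $\tr(YZY'Z)\geq0$ and $\tr(YZYZ')\geq0$ whenever all the operators are positive. It follows that $I(x)\geq2^{-j-1}\tr M_{m,j}^2$ on $[j,j+1]$, and hence
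\begin{equation}\label{eq:integral}
\sum_j2^{-j}\tr M_{m,j}^2\leq2\int I(x)\,dx .
\end{equation}

We insert the Fourier representation of $f$ in each factor $Y_xZ_x$. The integrals converge in Hilbert--Schmidt norm, and the trace factorizes over the $n$ copies:
\begin{equation*}
I(x)=\int g(t_1)g(s_1)g(t_2)g(s_2)\,e^{ix(t_1+s_1+t_2+s_2)}e^{-im(s_1+s_2)}\,z(t_1,s_1,t_2,s_2)^n\,dt_1ds_1dt_2ds_2 .
\end{equation*}
Replace $t_2$ by the variable $u=t_1+s_1+t_2+s_2$. This gives $I(x)=\int J(u)e^{ixu}du$, where $J(u)$ is the remaining integral over $t_1,s_1,s_2$. Since $g$ and $z$ are continuous and $g$ has compact support, $J$ is continuous with compact support. As $I\geq0$, monotone convergence yields
\begin{equation*}
\int I(x)\,dx=\lim_{\eta\downarrow0}\int I(x)e^{-\eta x^2}dx=\lim_{\eta\downarrow0}\int J(u)\sqrt{\frac\pi\eta}\,e^{-u^2/(4\eta)}du=2\pi J(0).
\end{equation*}
By Lemma~\ref{l:contraction},
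\begin{equation*}
|J(0)|\leq\Big(\frac2\tau\Big)^4\,2\tau\int_{\mathbb R^2}e^{-nc_0(s_1^2+s_2^2)}ds_1ds_2=\frac{32\pi}{\tau^3c_0\,n}.
\end{equation*}
Together with Eq.~(\ref{eq:integral}), this proves the lemma.
\end{proof}

\subsection{\label{sec:trunc}Truncation}

We now discard the windows below a threshold, and remove the large eigenvalues of $M_{m,j}$ from those that remain.

\begin{lem}\label{l:trunc}
For every $n$ and $\lambda\in\mathbb R$ there is a projector $\Gamma$ such that $\phi:=\Gamma\psi_n$ satisfies
\begin{equation}\label{eq:trunc1}
\Vert\phi\Vert^2\geq\Pr[S_n\geq\lambda]-\frac c{\sqrt n},\qquad\Lambda(\phi_{AB}|\sigma_n)\leq c\,n^{-\alpha/2}2^{-\lambda}.
\end{equation}
If $\sigma_B=\rho_B$, then in addition
\begin{equation}\label{eq:trunc2}
\Lambda(\phi_{AB}|B^n)\leq c\,n^{-\kappa}2^{-\lambda}.
\end{equation}
\end{lem}

\begin{proof}
Let $m_0:=\lfloor\lambda\rfloor$, and for $m\geq m_0$ let $\theta_m:=2^{(m-m_0)/2}n^{-\alpha/2}$. Let $N_{m,j}\leq P_{j-m}$ be the spectral projector of $M_{m,j}$ for the eigenvalues larger than $\theta_m$. We define the projectors
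\begin{equation*}
G_{m,j}:=P_{j-m}-N_{m,j},\qquad\Gamma_m:=\sum_jG_{m,j}\otimes\Pi_j^C\leq E_m,\qquad\Gamma:=\sum_{m\geq m_0}\Gamma_m,
\end{equation*}
and put $\phi^m:=\Gamma_m\psi_n$.

We begin with the norm. If $\alpha=0$, then $\theta_m\geq1$ and $\Gamma_m=E_m$. If $\alpha=1$, Lemma~\ref{l:overlap} gives
\begin{equation*}
p_m-\Vert\phi^m\Vert^2=\sum_j\tr(N_{m,j}\rho_n\Pi_j)\leq\sum_j2^{-j}\tr(N_{m,j}M_{m,j})\leq\frac1{\theta_m}\sum_j2^{-j}\tr M_{m,j}^2\leq\frac c{\sqrt n}\,2^{-(m-m_0)/2}.
\end{equation*}
Since $S_n\geq\lambda$ implies $m\geq m_0$, we have $\sum_{m\geq m_0}p_m\geq\Pr[S_n\geq\lambda]$. Summing over $m$ proves the first inequality in Eq.~(\ref{eq:trunc1}).

Next, the $\Pi_j^C$ are mutually orthogonal, so no cross terms survive the partial trace over $C$. Thus
\begin{equation}\label{eq:block}
\phi^m_{AB}=\sum_jG_{m,j}\rho_n\Pi_jG_{m,j}\leq\sum_j2^{-j}G_{m,j}M_{m,j}G_{m,j}\leq\theta_m\sum_j2^{-j}P_{j-m}\leq2^{1-m}\theta_m\,\sigma_n .
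\end{equation}
Since $\sum_{m\geq m_0}(2^{1-m}\theta_m)^{1/2}\leq c\,n^{-\alpha/4}2^{-\lambda/2}$, Lemma~\ref{l:sum} gives the second inequality in Eq.~(\ref{eq:trunc1}).

Now let $\sigma_B=\rho_B$. If $\alpha_C=1$, then $\kappa=\alpha/2$, and Eq.~(\ref{eq:trunc2}) follows from Eq.~(\ref{eq:trunc1}). If $\alpha_C=0$, every $\Pi_j^C$ commutes with $\rho_{AC}^{\otimes n}$. By Eq.~(\ref{eq:orth}), the operators $\tr_A(\rho_n\Pi_j)$ then have mutually orthogonal support projectors $Q_j$. These operators sum to $\sigma_n$. Hence $Q_j$ commutes with $\sigma_n$, and
\begin{equation*}
\sigma_nQ_j=\tr_A(\rho_n\Pi_j),\qquad\Pi_j\leq\id_A\otimes Q_j .
\end{equation*}
It follows that $M_{m,j}$ is supported on the range of the projector $P_{j-m}Q_j$. In Eq.~(\ref{eq:block}) we may therefore replace $P_{j-m}$ by $P_{j-m}Q_j$, which gives
\begin{equation*}
\phi^m_{AB}\leq2^{1-m}\theta_m\id_A\otimes\sum_j\sigma_nQ_jP_{j-m}.
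\end{equation*}
By Eq.~(\ref{eq:pm}) the last sum has trace $p_m\leq c/\sqrt n$. Lemma~\ref{l:sum} now yields $\Lambda(\phi_{AB}|B^n)\leq c\,n^{-(\alpha+1)/2}2^{-\lambda}$, and in this case $(\alpha+1)/2=\kappa$.
\end{proof}

This proof makes no use of the size of the kernel of $\rho_C$. The lemma therefore also holds with $B$ and $C$ exchanged.

\subsection{\label{sec:exp}Expansions}

For a constant $a>0$ and all sufficiently large $n$ define
\begin{equation}\label{eq:thresholds}
\lambda_\pm:=n\,\E X_\sigma+\sqrt{nV_\sigma}\,\Phi^{-1}\Big(\epsilon^2\pm\frac a{\sqrt n}\Big)=n\,\E X_\sigma+\sqrt{nV_\sigma}\,\Phi^{-1}(\epsilon^2)+O(1).
\end{equation}
By Eq.~(\ref{eq:BE}),
\begin{equation}\label{eq:tails}
\Pr[S_n\geq\lambda_-]\geq1-\epsilon^2+\frac{a-c}{\sqrt n},\qquad\Pr[S_n\leq\lambda_+]\geq\epsilon^2+\frac{a-c}{\sqrt n}.
\end{equation}
We fix $a$ so large that $a-c$ exceeds, by at least one, the constants in the applications of Lemma~\ref{l:trunc} below. The remaining three lemmas give the lower bounds and the two upper bounds.

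\begin{lem}\label{l:lower}
We have $\Hmin(\rho_n|\sigma_n)\geq\lambda_-+\frac\alpha2\log n-O(1)$. If $\sigma_B=\rho_B$, then $\Hmin(\rho_n|B^n)\geq\lambda_-+\kappa\log n-O(1)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:trunc} with $\lambda=\lambda_-$. Since $\Gamma$ is a projector, $\langle\psi_n|\phi\rangle=\Vert\phi\Vert^2$, and this is at least $1-\epsilon^2$ by Eq.~(\ref{eq:tails}). Hence $\phi/\Vert\phi\Vert$ is admissible in Eq.~(\ref{eq:ball}). Normalization increases the bounds on $\Lambda$ in Eqs.~(\ref{eq:trunc1}) and (\ref{eq:trunc2}) by a factor of at most $(1-\epsilon^2)^{-1}$.
\end{proof}

\begin{lem}\label{l:upperB}
If $\sigma_B=\rho_B$, then $\Hmin(\rho_n|B^n)\leq\lambda_++\kappa\log n+O(1)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:trunc} with $B$ and $C$ exchanged and with $\lambda=-\lambda_+$. The exchange turns $S_n$ into $-S_n$ and $\kappa$ into $1-\kappa$. We obtain a projection $\chi$ of $\psi_n$ such that
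\begin{equation*}
\Vert\psi_n-\chi\Vert^2=1-\Vert\chi\Vert^2\leq1-\epsilon^2-n^{-1/2},\qquad\Lambda(\chi_{AC}|C^n)\leq c\,n^{\kappa-1}2^{\lambda_+}.
\end{equation*}
Lemma~\ref{l:dual} with $\delta=n^{-1/2}$ gives $\Hmin(\rho_n|B^n)\leq\lambda_++(\kappa-1)\log n+\log(4cn)$.
\end{proof}

\begin{lem}\label{l:uppersigma}
We have $\Hmin(\rho_n|\sigma_n)\leq\lambda_++\frac\alpha2\log n+O(1)$.
\end{lem}

\begin{proof}
Let $\phi$ be admissible in Eq.~(\ref{eq:ball}) for $\rho_n$, with $\phi_{AB}\leq2^{-h}\sigma_n$. Put $m_1:=\lceil\lambda_+\rceil$ and $\chi:=\sum_{m\leq m_1}E_m\psi_n$. An outcome $m>m_1$ implies $S_n>\lambda_+$, so $\Vert\psi_n-\chi\Vert^2\leq1-\epsilon^2-n^{-1/2}$. As in Eq.~(\ref{eq:gap}), it follows that
\begin{equation}\label{eq:windows}
\frac1{2\sqrt n}\leq|\langle\chi|\phi\rangle|\leq\sum_{m\leq m_1}|\langle E_m\psi_n|\phi\rangle| .
\end{equation}

Take a Schmidt decomposition $\psi_n=\sum_k\sqrt{r_k}\,v_k\otimes e_k$ between $AB$ and $C$. If $\alpha=0$, choose the $v_k$ to be eigenvectors of $\sigma_n$ as well. Define $j(k)$ by $r_k\in(2^{-j(k)-1},2^{-j(k)}]$. For fixed $m$ let $u_k:=P_{j(k)-m}v_k$, so that $E_m\psi_n=\sum_k\sqrt{r_k}\,u_k\otimes e_k$ and $\sum_kr_k\Vert u_k\Vert^2=p_m$. We have
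\begin{equation*}
|\langle u_k\otimes e_k|\phi\rangle|^2\leq\langle u_k|\phi_{AB}|u_k\rangle\leq2^{-h}2^{m-j(k)}\Vert u_k\Vert^2\leq2^{m+1-h}r_k\Vert u_k\Vert^2,
\end{equation*}
and therefore $|\langle E_m\psi_n|\phi\rangle|\leq2^{(m+1-h)/2}\sum_kr_k\Vert u_k\Vert$.

The last sum is at most $\sqrt{p_m}$ by the Cauchy--Schwarz inequality. If $\alpha=0$, each $\Vert u_k\Vert$ is $0$ or $1$, and the sum equals $p_m$. By Eq.~(\ref{eq:pm}) it is at most $c\,n^{\alpha/4-1/2}$ in either case. Summing the geometric series in Eq.~(\ref{eq:windows}) gives $1\leq c\,2^{(\lambda_+-h)/2}n^{\alpha/4}$, that is, $h\leq\lambda_++\frac\alpha2\log n+O(1)$.
\end{proof}

In view of Eq.~(\ref{eq:thresholds}), Lemmas~\ref{l:lower} and \ref{l:uppersigma} prove Eq.~(\ref{eq:fixed}), and Lemmas~\ref{l:lower} and \ref{l:upperB} prove Eq.~(\ref{eq:min}). Finally, we apply Eq.~(\ref{eq:min}) to $\rho_{AC}$, for which the mean is $-\E X$, the variance is $V$, and the coefficient of $\log n$ is $1-\kappa$. A change of sign gives Eq.~(\ref{eq:max}) and completes the proof of Proposition~\ref{p:main}.

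\end{document}
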